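\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\bG{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cM{{\mathcal M}}
\def\Spec{{\rm Spec}\,}
\def\Gr{{\rm Gr}}

\title[Complete varieties over $\F_1$]{Complete Varieties over $\F_1$ and the Moduli Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete normal varieties that descend to $\F_1$ by means of an
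affine torification in the sense of \cite{LL}. They are exactly the toric
varieties, and the torification is always the decomposition into orbits. It follows
that a flag variety has an affine torification only if it is a product of projective
spaces, and that the operads $\{\overline{M}_{0,n+1}\}$ and $\{T_{d,n}\}$ have none.
This answers in the negative the question of \cite{Man} on the moduli operad, for
descent data as defined in \cite{MM}, Sec.~7. The proof rests on a converse to
Sumihiro's theorem on invariant affine charts. We extend the result to
Deligne--Mumford stacks and deduce that $\overline{\cM}_{g,n}$ has no \'etale
presentation by affinely torified schemes once its dimension is at least two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and summary}

L\'opez Pe\~na and Lorscheid \cite{LL} proposed to regard a variety over $\Z$ as
coming from $\F_1$ when it is given a {\em torification}, that is, a decomposition
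into split tori. The torification is {\em affine} if the variety is covered by affine
open sets that are unions of these tori. This condition allows the variety to be
glued from affine pieces over $\F_1$. Under it, they obtain varieties over $\F_1$ in
the sense of Soul\'e \cite{So} and of Connes--Consani \cite{CC}. Toric varieties and
Chevalley groups satisfy it.

\smallskip

Two families of complete varieties have served as test cases. The first consists of
the flag varieties, beginning with $\Gr(2,4)$, whose descent to $\F_1$ was asked for
in \cite{So}. They are torified by cutting up Schubert cells. It is observed in
\cite{LL} that this torification of $\Gr(2,4)$ does not fit the Pl\"ucker atlas, but
this leaves other atlases and other torifications untouched. The second family is the
operad $\{\overline{M}_{0,n+1}\}$, for which the question was raised by Manin
\cite{Man}. Manin and Marcolli (\cite{MM}, Sec.~7) define descent data for an operad
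to be affine torifications respected by the structure maps. For the moduli operad they
construct a weaker structure, in which differences of tori are allowed.

\smallskip

We settle both cases by one theorem: {\em a complete normal variety has an affine
torification if and only if it is toric, and its affine torifications are its
decompositions into orbits.} The definition of a torification involves no group
action, and a single variety may contain infinitely many unrelated open tori. The
content of the theorem is that completeness and the affine condition together force
the dense torus to act.

\smallskip

In Section \ref{valSec} we recall the definitions and prove a comparison lemma for
centers of valuations, on which the classification depends.

\smallskip

In Section \ref{mainSec} we prove the classification over any normal noetherian
domain, so that it applies over $\Z$ and over the rings $\Z[\zeta_m]$. The same
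argument gives a statement on arbitrary group actions. Sumihiro \cite{Su} showed that
a normal variety with a torus action is covered by invariant affine open sets. We show
that, conversely, if a complete normal variety is covered by affine open sets
containing a fixed nonempty open set $V$, then every action of a connected linear group
on $V$ extends to the whole variety and factors through a torus.

\smallskip

In Section \ref{exSec} we apply the classification to flag varieties, to
$\overline{M}_{0,n}$, and to the spaces $T_{d,n}$ of \cite{CGK}. In Section
\ref{opSec} we turn to the operad. Besides the failure of affine descent, we show that
dropping the affine condition does not help with the forgetful maps or with the
symmetric groups.

\smallskip

In Section \ref{stackSec} we consider stacks, for which a theory of torifications is
called for in \cite{MM}, Sec.~9. We show that a proper normal stack with an \'etale
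presentation by affinely torified schemes has a finite quotient of a toric variety as
its coarse space. This rules out such presentations for $\overline{\cM}_{g,n}$ in
dimension at least two, and for the genus zero boundary stacks considered in \cite{MM}.

\smallskip

The closest earlier results assume more structure from the start. Deitmar \cite{De}
showed that integral monoid schemes give rise to toric varieties; there the charts are
monoid algebras by definition. Borger (\cite{Bo}, Example 2.8) excluded flag varieties
from his $\F_1$--geometry, using the Frobenius lifts that are part of its data. Our
hypothesis resembles that of W{\l}odarczyk \cite{Wl}, by which a normal variety embeds
in a toric variety exactly when any two points have a common affine neighborhood. The
device of replacing a valuation by an invariant one goes back to \cite{Su} and
\cite{LV}.

\smallskip

Our results concern torifications only. We make no claim about models in the sense of
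Soul\'e that do not come from a torification. Nor do we exclude non-affine
torifications of $\overline{M}_{0,n}$ that respect only the composition maps.

\bigskip

\section{Torifications and valuations}\label{valSec}

Throughout, $R$ is a normal noetherian domain and all $R$--schemes are of finite type.
A torus is a split torus $\Spec R[M]$, with $M$ a lattice and $R[M]$ spanned by the
monomials $x^m$. We write $N$ for the dual lattice. For a fan $\Sigma$ in $N_\R$, the
toric scheme $X_\Sigma$ over $R$ has charts $U_\sigma=\Spec R[\sigma^\vee\cap M]$ and
orbits $O_\sigma$, see \cite{Fu}. Toric varieties are normal by convention.

\subsection{Affine torifications}

\begin{definition}\label{defTor} (\cite{LL}).
A {\em torification} of an $R$--scheme $X$ is a finite partition of $X$ into locally
closed subschemes, the {\em strata}, each identified with a torus. It is {\em affine}
if $X$ is covered by affine open sets that are unions of strata. A morphism is
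{\em torified} if it maps every stratum to a stratum by a homomorphism.
\end{definition}

In \cite{MM} these are called geometric torifications and strong morphisms. All three
notions are preserved by base change. To show that a variety over $\Z$ or
$\Z[\zeta_m]$ has no affine torification, it is therefore enough to work over $\C$.

\smallskip

If $X$ is integral, the stratum through the generic point is an open subscheme, which
we call the {\em dense torus}. Every nonempty open union of strata contains it.

\begin{lemma}\label{units}
(1) A morphism of tori is a homomorphism followed by a translation. If it is
birational, it is an isomorphism.

(2) Over a field, a morphism from a torus to $\P^1\smallsetminus\{0,1,\infty\}$ is
constant.
\end{lemma}

\proof The units of $R[M]$ are the elements $c\,x^m$ with $c\in R^\times$. This gives
the first claim. A birational morphism induces an isomorphism of character lattices,
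which gives the second. For (2), if $h$ and $1-h$ are both of the form $c\,x^m$, then
$h$ is constant.
\endproof

\subsection{Comparison of centers}

Let $X$ be an integral proper $R$--scheme with function field $K$. A valuation $v$ of
$K$, of any rank, that is non-negative on $R$ has a unique center on $X$. The center
lies in an affine open set $\Spec A$ if and only if $v\geq 0$ on $A$, and it is then
the prime ideal $\{h\in A : v(h)>0\}$.

\begin{lemma}\label{center}
Let $V\subset X$ be a nonempty open set, and suppose that $X$ is covered by affine open
sets $U_\alpha=\Spec A_\alpha$ containing $V$. Let $v$ and $v'$ be valuations of $K$
with values in the same ordered group, both non-negative on $R$, such that
$$ v'(h)\leq v(h) \quad \text{for all nonzero } h\in \cO(V). $$
If $v\geq 0$ on $A_\alpha$ for some $\alpha$, then $v'\geq 0$ on the same $A_\alpha$.
\end{lemma}

\proof Let $y$ and $y'$ be the centers of $v$ and $v'$. Choose $\beta$ with
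$y'\in U_\beta$. Since $A_\beta\subset \cO(V)$, we have $v\geq v'\geq 0$ on $A_\beta$.
Hence $y\in U_\beta$, and
$$ \{h\in A_\beta : v'(h)>0\}\subset \{h\in A_\beta : v(h)>0\}. $$
This says that $y$ lies in the closure of $y'$. By assumption $y$ belongs to the open
set $U_\alpha$, so $y'$ does too.
\endproof

\bigskip

\section{Complete affinely torified varieties}\label{mainSec}

\subsection{Charts containing a torus}

\begin{theorem}\label{fan}
Let $X$ be an integral proper $R$--scheme containing $T=\Spec R[M]$ as an open
subscheme. Suppose that $X$ is covered by affine open sets $U_1,\ldots,U_s$ containing
$T$. Then there is a complete fan $\Sigma$ in $N_\R$ such that the identity of $T$
extends to an isomorphism of $X_\Sigma$ with the normalization of $X$. The preimage of
$U_\alpha$ is a chart $U_{\sigma_\alpha}$, and every maximal cone of $\Sigma$ is one of
the $\sigma_\alpha$.
\end{theorem}

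\proof Write $U_\alpha=\Spec A_\alpha$, so that $A_\alpha\subset R[M]$. We first show
that every monomial occurring in an element of $A_\alpha$ is integral over $A_\alpha$.
Let $v$ be any valuation of $K$ that is non-negative on $A_\alpha$. For a nonzero
Laurent polynomial put
\begin{equation}\label{gauss}
 v'\Big(\sum_m c_m x^m\Big)=\min\{ v(x^m) : c_m\neq 0\}.
\end{equation}
Call the sum of the terms attaining the minimum the initial form. Since $R[M]$ is a
domain, the initial form of a product is the product of the initial forms. Thus $v'$ is
additive on products, and it extends to a valuation of $K$. It vanishes on
$R\smallsetminus\{0\}$. As $v\geq 0$ on $R$, we have $v'\leq v$ on $R[M]$. By Lemma
\ref{center}, $v'\geq 0$ on $A_\alpha$. In view of \eqref{gauss}, this means that
$v(x^m)\geq 0$ for every monomial $x^m$ occurring in an element of $A_\alpha$. The
integral closure of $A_\alpha$ is the intersection of the valuation rings containing
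it, and the claim follows.

\smallskip

Let $S_\alpha\subset M$ be the monoid generated by the exponents occurring in a finite
set of generators of the $R$--algebra $A_\alpha$. We have shown that
$A_\alpha\subset R[S_\alpha]$ is a finite extension. Both rings have fraction field
$K$, so $S_\alpha$ generates the group $M$. The cone $\sigma_\alpha$ dual to $S_\alpha$
is therefore strongly convex, and the integral closure of $A_\alpha$ is
$R[\sigma_\alpha^\vee\cap M]$. In particular the normalization of $X$ is finite over
$X$. We replace $X$ by it, so that $U_\alpha=U_{\sigma_\alpha}$.

\smallskip

It remains to see that the cones form a complete fan. For $w\in N$, let $c(w)\in X$ be
the center of the valuation
$$ \sum_m c_m x^m\mapsto \min\{\langle m,w\rangle : c_m\neq 0\}. $$
Then $c(w)\in U_\alpha$ if and only if $w\in\sigma_\alpha$. Hence the cones
$\sigma_\alpha$ cover $N$, and so they cover $N_\R$. For $w\in\sigma_\alpha$, the ideal
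of $c(w)$ is spanned by the $x^m$ with $m\in\sigma_\alpha^\vee$ and
$\langle m,w\rangle>0$. It follows that if $\tau$ is the smallest face of
$\sigma_\alpha$ containing $w$, then $c(w)$ lies in the closure of $c(w')$ for every
$w'\in\tau\cap N$.

Now take $w\in N$ in the relative interior of $\sigma_\alpha\cap\sigma_\beta$. Then
$\tau\supset\sigma_\alpha\cap\sigma_\beta$. Since $c(w)\in U_\beta$, all the points
$c(w')$ lie in $U_\beta$, and so $\tau\subset\sigma_\beta$. Thus
$\sigma_\alpha\cap\sigma_\beta=\tau$ is a face of $\sigma_\alpha$, and by symmetry a
face of $\sigma_\beta$. The $\sigma_\alpha$ and their faces form a complete fan
$\Sigma$.

The open immersions $U_{\sigma_\alpha}\to X$ agree on $T$, so they glue to a morphism
$X_\Sigma\to X$. It is a surjective birational local isomorphism of integral separated
schemes, hence an isomorphism.
\endproof

\subsection{The classification}

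\begin{theorem}\label{main}
Let $X$ be a connected normal proper $R$--scheme with a torification, and let $T$ be
the dense torus. The torification is affine if and only if $X$ is a toric scheme
$X_\Sigma$ with torus $T$ and the strata are the orbits $O_\tau$, $\tau\in\Sigma$.
\end{theorem}

\proof The orbit decomposition is affine, since each $U_\sigma$ is a union of orbits.
Conversely, suppose that the torification is affine. The nonempty charts contain $T$,
so Theorem \ref{fan} gives $X=X_\Sigma$. It also shows that $U_\sigma$ is a union of
strata for each maximal cone $\sigma$.

In a complete fan, every cone $\tau$ is the intersection of the maximal cones
containing it. Indeed, the star of $\tau$ is again a complete fan, and no ray lies in
all the maximal cones of a complete fan, since the opposite ray must be covered.
Therefore
$$ O_\tau=\bigcap_{\sigma\supset\tau}U_\sigma\ \smallsetminus\
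\bigcup_{\sigma\not\supset\tau}U_\sigma, $$
with $\sigma$ running over the maximal cones, and $O_\tau$ is a union of strata. The
stratum through its generic point is an open subscheme of $O_\tau$. By Lemma
\ref{units}, it is all of $O_\tau$.
\endproof

The only freedom left is the choice of an origin in each orbit. Over $\Z$ this is a
choice of signs. So the functors constructed in \cite{LL} from affinely torified
varieties to the geometries of \cite{So} and \cite{CC} produce no complete normal
examples beyond the toric ones.

\smallskip

One also gains nothing by placing a complete variety inside a larger torified scheme.

\begin{corollary}\label{closure}
Let $X$ be any $R$--scheme with an affine torification, and let $S$ be a stratum whose
closure $Z$ is proper over $R$. Then the normalization of $Z$ is toric with torus $S$.
\end{corollary}

\proof A chart that meets $Z$ contains the generic point of $S$, hence all of $S$. Its
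intersection with $Z$ is affine. Theorem \ref{fan} applies to $Z$.
\endproof

\subsection{A converse to Sumihiro's theorem}

Lemma \ref{center} does not require $V$ to be a torus, and it yields the following
general statement.

\begin{theorem}\label{sumihiro}
Let $X$ be a complete normal variety over an algebraically closed field $k$, and let a
connected linear algebraic group $G$ act on a nonempty open set $V\subset X$. Suppose
that $X$ is covered by affine open sets $U_\alpha$ containing $V$. Then the action
extends to $X$, it preserves each $U_\alpha$, and it factors through a torus.
\end{theorem}

\proof Let $v$ be a valuation of $K$ that is non-negative on $A_\alpha=\cO(U_\alpha)$.
For nonzero $h\in\cO(V)$, the translates $gh$ span a finite dimensional space $W$, on
which $v$ takes finitely many values. Put
$$ v'(h)=\min_{g\in G(k)}v(gh). $$
The elements of $W$ with value greater than $v'(h)$ form a proper linear subspace, so
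the minimum is attained on a nonempty open subset of $G$. Any two such subsets meet,
whence $v'(h_1h_2)=v'(h_1)+v'(h_2)$. Thus $v'$ extends to a valuation of $K$, and
$v'\leq v$ on $\cO(V)$. By Lemma \ref{center}, $v(gh)\geq 0$ for all $h\in A_\alpha$
and $g\in G(k)$. Since $v$ was arbitrary and $A_\alpha$ is normal, $gh\in A_\alpha$.

So $A_\alpha$ is a $G$--stable subalgebra of the rational module $\cO(V)$, and $G$ acts
on $U_\alpha$. These actions agree on $V$, and they glue to an action on $X$.

If the quotient of $G$ acting faithfully were not a torus, it would contain a copy of
$\bG_a$ with a one dimensional orbit. The closure of this orbit is obtained by adding
one point. An invariant chart through that point would contain the whole closure, which
is a complete curve. This is absurd.
\endproof

\subsection{The hypotheses}

Properness is needed in Theorem \ref{main}, as Chevalley groups show. Normality is
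needed as well.

\begin{example}
Let $A=\Z+\Z\,(x^2+x^3)+x^4\,\Z[x]$, and glue $\Spec A$ to $\Spec\Z[x^{-1}]$ along
$\bG_m$. The result is a proper curve over $\Z$ with an affine torification by $\bG_m$
and two sections. The torus does not act on it, because $A$ is not graded.
\end{example}

A torification is called {\em regular} if the closure of each stratum is a union of
strata. This condition cannot replace the affine one.

\begin{example}
Write $\Gr(2,4)$ as the quadric $x_0x_5=x_1x_2+x_3x_4$. The open set
$x_1x_2x_3x_4x_5\neq 0$ is a torus. Divide its complement according to which of the six
coordinates vanish. On each nonempty piece at least one of the three monomials is zero.
So either all three are zero, or the equation is a binomial with primitive exponent. In
both cases the piece is a torus, and its closure is obtained by allowing more
coordinates to vanish. This torification is regular, while $\Gr(2,4)$ is not toric, by
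the proof of Theorem \ref{flag} below.
\end{example}

\bigskip

\section{Flag varieties and moduli spaces}\label{exSec}

In this section we work over an algebraically closed field $k$. We use Blanchard's
lemma (\cite{BSU}, Proposition 4.2.1): if $f:Y\to Z$ is a proper morphism with
$f_*\cO_Y=\cO_Z$, then an action of a connected algebraic group on $Y$ descends to $Z$.
In particular, if $Y$ is a toric variety, so is $Z$.

\subsection{Flag varieties}

\begin{theorem}\label{flag}
A flag variety $G/P$ has an affine torification if and only if it is a product of
projective spaces. In particular, $\Gr(r,n)$ has none for $2\leq r\leq n-2$.
\end{theorem}

\proof By Theorem \ref{main}, we need the known fact that a toric flag variety $X$ is a
product of projective spaces (compare \cite{FS}). We recall an argument. The Schubert
divisors $H_1,\ldots,H_\rho$ form a basis of ${\rm Pic}(X)$, and every effective class
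is a non-negative combination of them. The systems $|H_i|$ together embed $X$ in a
product of projective spaces of total dimension $\sum_i (h^0(H_i)-1)$.

Each space $H^0(H_i)$ has a basis of eigenvectors for the torus. Their divisors are
invariant, and they are prime because $H_i$ is not a sum of two nonzero effective
classes. There are $\dim X+\rho$ invariant prime divisors in all. Hence
$\sum_i(h^0(H_i)-1)\leq\dim X$, and the embedding is an isomorphism.
\endproof

\subsection{Rigid divisors and $\overline{M}_{0,n}$}

Let $X$ be a normal $\Q$--factorial projective variety. We call a prime divisor
$E\subset X$ {\em rigid} if every regular function on $X\smallsetminus E$ is constant.

This holds whenever a dense subset of $E$ is swept out by irreducible curves $C$ with
$E\cdot C<0$. Indeed, a nonconstant regular function on $X\smallsetminus E$ has divisor
$D-mE$, where $m>0$ and $D$ is effective and does not contain $E$. Then $D\cdot C<0$,
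so $D$ contains all the curves $C$, a contradiction.

\begin{lemma}\label{rigid}
Let $Y$ be a complete toric variety with torus $T$, and let $f:Y\to X$ be a surjective
morphism. Then $f(T)$ meets no rigid divisor of $X$.
\end{lemma}

\proof Let $E$ be rigid. A regular function on $Y\smallsetminus f^{-1}(E)$ comes from
the finite part of the Stein factorization of $f$. The coefficients of its minimal
polynomial over $k(X)$ are regular on $X\smallsetminus E$, hence constant. So the
function is constant.

The set $f^{-1}(E)$ has pure codimension one. Suppose that one of its components $D$
meets $T$. Then $D\cap T$ is cut out by a Laurent polynomial $h$ with at least two
terms. Let $x^m$ be one of its monomials. The order of $h$ along an invariant prime
divisor is the minimum of the orders of its monomials. Hence $x^m/h$ is a nonconstant
function, regular away from $D$. This is a contradiction.
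\endproof

\begin{theorem}\label{M0n}
For $n\geq 5$, no complete toric variety maps onto $\overline{M}_{0,n}$. The space
$\overline{M}_{0,n}$ has an affine torification if and only if $n\leq 4$.
\end{theorem}

\proof By forgetting points, we reduce the first claim to $n=5$. The ten boundary
curves of $\overline{M}_{0,5}$ have self-intersection $-1$, so they are rigid. By Lemma
\ref{rigid}, a surjection from a toric variety would map the torus dominantly to
$M_{0,5}$, and hence to $M_{0,4}=\P^1\smallsetminus\{0,1,\infty\}$. This contradicts
Lemma \ref{units}. The second claim follows from Theorem \ref{main}, since
$\overline{M}_{0,3}$ is a point and $\overline{M}_{0,4}=\P^1$.
\endproof

In characteristic zero, the first claim also follows from the results of \cite{AWZ} on
smooth surfaces that are images of toric varieties.

\subsection{The spaces $T_{d,n}$}

The space $T_{d,n}$ of \cite{CGK} compactifies the configurations of $n$ distinct
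points of $\A^d$ modulo translations and homotheties. One has
$T_{1,n}=\overline{M}_{0,n+1}$ and $T_{d,2}=\P^{d-1}$. The space $T_{d,3}$ is the blowup
of $\P^{2d-1}$ along the three diagonals, which are disjoint linear subspaces of
dimension $d-1$.

\begin{theorem}\label{Tdn}
For $d\geq 2$ and $n\geq 3$, the space $T_{d,n}$ has no affine torification.
\end{theorem}

\proof Otherwise $T_{d,n}$ would be toric, by Theorem \ref{main}. The forgetful map to
$T_{d,3}$ and the blowdown to $\P^{2d-1}$ have connected fibers and are generically
smooth, so Blanchard's lemma makes both targets toric and the blowdown equivariant. The
three centers are then invariant. Each of them contains $d$ of the $2d$ fixed points of
$\P^{2d-1}$. As they are disjoint, this is impossible.
\endproof

\bigskip

\section{Morphisms and the operad}\label{opSec}

Descent data for an operad, in the sense of \cite{MM}, Sec.~7, include an affine
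torification of each component. Theorems \ref{M0n} and \ref{Tdn} therefore give the
following.

\begin{theorem}\label{operad}
The operad $\{\overline{M}_{0,n+1}\}$, and the operads $\{T_{d,n}\}$ for all $d$, admit
no descent data to $\F_1$ by affine torifications. The same holds after base change to
$\Z[\zeta_m]$ or to any field.
\end{theorem}

The obstruction lies in the components. It is thus the same for the strong, ordinary
and weak morphisms of \cite{MM}.

\begin{remark}
The space $\overline{M}_{0,n}$ is a closed subvariety of a toric variety whose orbits
cut out the open boundary strata \cite{GM}. It is therefore covered by affine open sets
that are unions of such strata, and the constructible torification of \cite{MM} does
satisfy the analog of the affine condition. Theorem \ref{operad} shows that, if this
condition is kept, the passage from tori to differences of tori is unavoidable.
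\end{remark}

If one drops the affine condition instead, two kinds of structure maps still cannot be
torified.

\begin{proposition}\label{forget}
For any torifications of $\overline{M}_{0,5}$ and $\overline{M}_{0,4}$ over a field, at
most three of the five forgetful maps $\overline{M}_{0,5}\to\overline{M}_{0,4}$ are
torified.
\end{proposition}

\proof A torified forgetful map sends the dense torus to the dense torus, so it is given
by a character $\chi_i$ in a lattice $M$ of rank two. Any two forgetful maps define a
birational map to $\P^1\times\P^1$. By Lemma \ref{units}, any two of the $\chi_i$ form
a basis of $M$. They are therefore distinct and nonzero in $M/2M$, which has three
nonzero elements.
\endproof

In particular, the four maps that forget an input of an operation of arity four cannot
all be torified.

\begin{proposition}\label{sym}
Let $n\geq 5$, and let $X$ be a variety over a field with an action of $S_n$ that is
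equivariantly birational to $\overline{M}_{0,n+1}$. Then $X$ has no torification for
which $S_n$ acts by torified morphisms.
\end{proposition}

\proof The group would preserve the dense torus, and so act on its character lattice,
of rank $n-2$. The kernel of this action consists of translations, by Lemma
\ref{units}. As $S_n$ acts faithfully on $X$, the kernel is an abelian normal subgroup,
hence trivial. But for $n\geq 5$ a faithful representation of $S_n$ in characteristic
zero has dimension at least $n-1$.
\endproof

\bigskip

\section{Stacks and higher genera}\label{stackSec}

We now work over $\C$. The natural stacky form of an affine torification is a
presentation of the stack by an \'etale groupoid of affinely torified schemes, with
torified source and target maps. We need only a weak consequence of such a
presentation.

\subsection{\'Etale presentations}

\begin{definition}\label{defPres}
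Let $\cX$ be a normal separated Deligne--Mumford stack of finite type. An
{\em admissible presentation} of $\cX$ is an \'etale surjection $U\to\cX$ from an
affine scheme, together with a dense open torus in each connected component of $U$ and
of $U'=U\times_\cX U$, such that both projections $U'\to U$ map the chosen tori into
the chosen tori.
\end{definition}

A groupoid as above, defined over $\Z$ or $\Z[\zeta_m]$, gives an admissible
presentation after base change to $\C$. One replaces the scheme of objects by the
disjoint union of its affine charts. The projections are \'etale, so they map generic
points to generic points, and hence dense tori to dense tori.

\begin{theorem}\label{stack}
Let $\cX$ be an irreducible normal proper Deligne--Mumford stack with an admissible
presentation, whose coarse space $X$ is a scheme. Then $X=Y/\Gamma$, where $Y$ is a
complete toric variety and $\Gamma$ is a finite group preserving its torus $T$.
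Moreover, the map $T\to X$ lifts to $\cX$.
\end{theorem}

\proof Let $U_i$ be the components of $U$ and $T_i\subset U_i$ the chosen tori. Put
$K=\C(X)$ and $n=\dim X$, and fix an algebraic closure $\overline K$. Let $I$ be the
finite set of all $K$--embeddings $\iota:\C(U_i)\to\overline K$, for all $i$. Put
$$ \Lambda_\iota=\iota\big(\cO(T_i)^\times\big)\subset\overline K{}^\times. $$

Two elements $\iota,\iota'\in I$ define $\overline K$--points of $U$ with the same image
in $X$. These points are isomorphic in $\cX$, so they come from one
$\overline K$--point of $U'$. It lies over the generic point of a component of $U'$.
Let $S$ be the chosen torus of that component. The two projections from $S$ are
dominant maps between tori of dimension $n$. By Lemma \ref{units}, both $\Lambda_\iota$
and $\Lambda_{\iota'}$ have finite index in the image of $\cO(S)^\times$.

Consequently, each $\Lambda_\iota$ has finite index in the group $\Lambda$ that they all
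generate. The quotient $\Lambda/\C^\times$ is finitely generated of rank $n$, and it is
torsion free because $\C$ is algebraically closed. Lifts of a basis generate a field
$L$ of transcendence degree $n$, so they are algebraically independent. Thus $\Lambda$
spans the coordinate ring of a torus $T$ with function field $L$, and each $\iota$
defines a finite map $T\to T_i$. The group $\Lambda$ is stable under
${\rm Gal}(\overline K/K)$. Hence $L/K$ is Galois, and its group $\Gamma$ acts on $T$.

Let $Y$ be the normalization of $X$ in $L$, so that $X=Y/\Gamma$. For $\iota\in I$, let
$V_\iota$ be the normalization of $U_i$ in $L$. It is affine, and it contains $T$ as
the preimage of $T_i$. The map $V_\iota\to X$ is quasi-finite. By Zariski's main
theorem, the induced birational map $V_\iota\to Y$ is an open immersion. These
immersions agree on $T$, since they induce the identity of $L$.

The group $\Gamma$ permutes the open sets $V_\iota$, and their union maps onto $X$. As
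$\Gamma$ is transitive on the fibers of $Y\to X$, they cover $Y$. By Theorem \ref{fan},
$Y$ is toric with torus $T$. Any of the maps $T\to T_i\to\cX$ is the required lift.
\endproof

\begin{remark}
The word \'etale cannot be replaced by smooth. If $L$ is a Levi subgroup of $P$, then
$G/L$ is affine. Over each Schubert cell, $G/L\to G/P$ is a product with an affine
space. This gives a smooth presentation of any flag variety by affine torified schemes,
with torified projections.
\end{remark}

\subsection{The stacks $\overline{\cM}_{g,n}$}

\begin{theorem}\label{Mgn}
The stack $\overline{\cM}_{g,n}$ has an admissible presentation if and only if its
dimension $3g-3+n$ is at most one.
\end{theorem}

\proof In dimension at most one, the stack is a point, $\P^1$, or the weighted
projective stack $\overline{\cM}_{1,1}={\mathcal P}(4,6)$. The standard charts give
admissible presentations, since all the transition maps are monomial.

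Suppose now that the dimension is at least two and that a presentation exists. Theorem
\ref{stack} gives a surjection $Y\to\overline{M}_{g,n}$ from a complete toric variety,
induced over the torus $T$ by a family of stable curves. For $g=0$ this contradicts
Theorem \ref{M0n}.

\smallskip

Let $g=1$. Forgetting points, we get a surjection $f:Y\to\overline{M}_{1,2}$ that lifts
to the stack over $T$. Apply Blanchard's lemma to the Stein factorization of
$Y\to\overline{M}_{1,1}$. It shows that the components of the fibers of
$T\to\overline{M}_{1,1}$ are translates of a subtorus. Let $S$ be such a component,
lying over the class of a smooth elliptic curve $E$. The family of elliptic curves over
$S$ becomes constant on a connected finite \'etale cover $S'$, which is again a torus.
Since $\overline{\cM}_{1,2}$ is the universal curve over $\overline{\cM}_{1,1}$, the
map $f$ is given on $S'$ by a morphism $S'\to E$. Such a morphism is constant. Hence
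$f(T)$ has dimension at most one, a contradiction.

\smallskip

Let $g\geq 2$. Forgetting all the points, we get a surjection $f:Y\to\overline{M}_g$
that lifts to the stack over $T$. Every boundary divisor of $\overline{M}_g$ is rigid,
as one sees from the standard test curves (\cite{HM}, Chapter 3):
\begin{enumerate}
\item The divisor $\Delta_0$ is swept out by gluing a fixed point of a curve of genus
$g-1$ to a moving point. On this family $\delta_0$ has degree $2-2g$.
\item For $1\leq h\leq g/2$ with $g-h\geq 2$, the divisor $\Delta_h$ is swept out by
attaching a fixed pointed curve of genus $h$ at a moving point of a curve of genus
$g-h$. Here $\delta_h$ has degree $2-2(g-h)$.
\item For $g=2$, the divisor $\Delta_1$ is swept out by attaching a pencil of plane
cubics, at a base point, to a fixed elliptic curve. Here $\delta_1$ has degree $-1$.
\end{enumerate}
By Lemma \ref{rigid}, the family over $T$ consists of smooth curves. Its pullback to the
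universal cover of $T$, which is a complex vector space, defines a holomorphic map to
Teichm\"uller space. The latter is a bounded domain \cite{Be}, so the map is constant by
Liouville's theorem. This contradicts the surjectivity of $f$.
\endproof

\subsection{The genus zero boundary}

The locus $\overline{M}{}^0_{g,n}$ of stable curves with only rational components was
proposed in \cite{MM}, Sec.~9, as a part of the higher genus moduli space that might
descend to $\F_1$. Its normalization is the quotient of $\overline{M}_{0,2g+n}$ by the
group $S_2\wr S_g$, which permutes the $g$ pairs of points to be glued and the two
points in each pair.

\begin{corollary}\label{boundary}
Let $r\geq 5$ and let $G\subset S_r$ be any subgroup. The stack
$[\overline{M}_{0,r}/G]$ has no admissible presentation. In particular, the
normalization of the stack $\overline{M}{}^0_{g,n}$ has none when $2g+n\geq 5$.
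\end{corollary}

\proof An admissible presentation pulls back to an admissible presentation along a
finite \'etale cover. Indeed, a finite cover of an affine scheme is affine, and a
connected finite \'etale cover of a torus is a torus. Apply this to
$\overline{M}_{0,r}\to[\overline{M}_{0,r}/G]$. The result contradicts Theorem
\ref{Mgn}.
\endproof

\end{document}
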